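\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\bp}{\bar\partial}

\title[One Morawetz estimate for elastic waves]{Global existence for admissible harmonic elastic waves in $\R^2$ from one Morawetz type estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lai, Yin and Zhou on global existence for admissible harmonic elastic waves in $\R^2$. All nonlinear terms are supported in the cone of the shear wave, where the scaling Morawetz energy of the pressure wave carries the full weight $t$, so that a single Gronwall inequality suffices. The argument recovers their energy bounds and turns their almost global existence result into a global one. A one-page proof of the scalar theorem treated in their paper is included.
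\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the elastic wave system in $\R_+\times\R^2$
\begin{equation}\label{el}
\partial_t^2U-c_2^2\Delta U-(c_1^2-c_2^2)\nabla(\nabla\cdot U)=\nabla G(\nabla\cdot U,\nabla^\bot\cdot U),
\end{equation}
where $c_1>c_2>0$, $\nabla^\bot=(\partial_2,-\partial_1)$, and
\begin{equation}\label{G}
G(u,w)=g_1uw+g_2w^2+h_1u^2w+h_2uw^2+h_3w^3
\end{equation}
has real constant coefficients. The initial displacement and velocity $U_0,U_1$ are smooth and compactly supported.

Materials whose nonlinear force is a gradient were called admissible harmonic by An-Chen-Yu \cite{ACY}, after the harmonic materials of John \cite{John}. The null conditions exclude the monomials $u^2$ and $u^3$ from $G$. In three dimensions, small elastic waves exist globally under a null condition by Agemi \cite{Ag} and Sideris \cite{Si}. In two dimensions, the incompressible case is due to Lei \cite{Lei}. For \eqref{el}, Lai-Yin-Zhou \cite[Theorems 1.2 and 6.2]{LYZ} obtained global existence when $g_2=0$, and almost global existence for general $g_2$. Our main purpose is a simpler proof of their theorem. It works for every $g_2$.

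\begin{thm}\label{main}
Let $U_0,U_1$ be smooth and supported in a given disc. If $\|U_0\|_{H^6}+\|U_1\|_{H^5}$ is small enough, then the Cauchy problem for \eqref{el} has a unique global classical solution, and this solution is smooth.
\end{thm}

Theorem \ref{detail} below is the quantitative form. It contains the energy bounds of \cite{LYZ}, and it requires only the shear part of the data to be small.

The paper \cite{LYZ} also reproves a theorem of Alinhac \cite{Al} for the scalar equation
\begin{equation}\label{sc}
\partial_t^2\phi-\Delta\phi=g^{ijk}\partial_i\phi\,\partial_j\partial_k\phi+h^{ijkl}\partial_i\phi\,\partial_j\phi\,\partial_k\partial_l\phi ,
\end{equation}
where repeated indices are summed over $\{1,2\}$ and the constants $g,h$ are symmetric in their last two indices.

\begin{thm}[Alinhac]\label{scalar}
Suppose that $g^{ijk}\omega_i\omega_j\omega_k=h^{ijkl}\omega_i\omega_j\omega_k\omega_l=0$ for all unit vectors $\omega$. For $\phi_0,\phi_1\in C_c^\infty(\R^2)$ and small $\epsilon>0$, equation \eqref{sc} with data $(\epsilon\phi_0,\epsilon\phi_1)$ has a unique global smooth solution.
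\end{thm}

Other proofs and refinements can be found in Lindblad-Nakamura-Sogge \cite{LNS}, Zha \cite{Zha} and Li \cite{Li}. So that both existence theorems of \cite{LYZ} are covered, we prove Theorem \ref{scalar} in Section \ref{S6}. That section is a condensed form of Alinhac's ghost weight argument, and we claim no new method there. Theorem \ref{main} does not depend on it.

\medskip
\underline{\it Purpose of this work:}
We show that the Morawetz energy alone controls \eqref{el}.

{\it The multiplier}: We use the multiplier $t\partial_t+r\partial_r+\frac12$ of Morawetz \cite{Mo}. The positivity of its energy in the plane was exploited by Lai-Ren-Xu \cite{LRX} and in \cite{LYZ}; see Ikehata \cite{Ik} for the corresponding identity with a stationary coefficient in divergence form. From \cite{LYZ} we also take the splitting into a pressure wave and a free shear wave, and the integration by parts along the scaling field.

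The Morawetz estimate of \cite{LYZ} has a lower-order energy of the whole solution as its Gronwall coefficient. That energy must then be bounded uniformly in time. This takes a second energy estimate, weighted Sobolev inequalities, a two-speed version of the Klainerman-Sideris inequality \cite{KS}, and a logarithmic $L^2$ bound for the shear wave. None of these is needed here.

{\it The slow cone}: Put $u=\nabla\cdot U$ and $w=\nabla^\bot\cdot U$. Every monomial of $G$ contains $w$, which is a free wave of speed $c_2$. The interaction is therefore confined to a cone $r\le c_2t$, on which the Morawetz weight $c_1t-r$ of the pressure wave is comparable to $t$. As a result the Gronwall coefficient is the size $\varepsilon$ of the free wave, which is known in advance. The pressure wave only has to stay bounded on the slow cone, and the Morawetz energy $\M$ guarantees this even if it grows like $t$. In outline,
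\[
\|u\|^2_{L^2(r\le c_2t)}\lesssim\frac{\M}{t}
\quad\Longrightarrow\quad
\frac{d\M}{dt}\lesssim\frac{\varepsilon}{t}\,\M
\quad\Longrightarrow\quad
\|u\|^2_{L^\infty(r\le c_2t)}\lesssim t^{C\varepsilon-1}.
\]

\section{Preliminaries}
We write $r=|x|$, $\partial=(\partial_t,\nabla)$ and $\Box=\partial_t^2-\Delta$. Integrals are over $x\in\R^2$ unless limits are shown, and $\|\cdot\|$ is the norm of $L^2(\R^2)$.

After rescaling, we may assume that $c_1=1$, $c_2=c\in(0,1)$, and that the data are supported in the unit disc. We prescribe them at the time $t_0=1/c>1$, and set
\[
B_t=\{x:r\le ct\},\qquad t\ge t_0 .
\]

Let $\Gamma$ range over
\[
\partial_t,\quad\partial_1,\quad\partial_2,\quad S=t\partial_t+x\cdot\nabla,\quad\Omega=x_2\partial_1-x_1\partial_2 .
\]
On vector valued functions we use the corresponding operators $\tG$, namely $\partial_t,\partial_1,\partial_2$, $S-1$ and $\Omega+\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. A symbol $\Gamma^\alpha$ denotes a product of $|\alpha|$ fields in any order. Direct computation gives
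\begin{equation}\label{comm}
\nabla\cdot\tG Y=\Gamma(\nabla\cdot Y),\qquad
\nabla^\bot\cdot\tG Y=\Gamma(\nabla^\bot\cdot Y),\qquad
\Box Y=\nabla P\ \Longrightarrow\ \Box\tG Y=\nabla\Gamma P .
\end{equation}
The rotation plays no role in the proof. It is included so that our energies dominate those of \cite{LYZ}.

Two standard facts will be used. The first is the local theory of scalar equations \cite[Section 6.4]{Ho}.

\begin{lem}\label{local}
Consider $\Box v=A^{jk}\partial_j\partial_kv+F$, where the symmetric matrix $A$ and $F$ are smooth functions of $(t,x,v,\partial v)$. Assume that for large $|x|$, locally uniformly in $t$, they do not depend on $x$ and vanish at $(v,\partial v)=0$. For $C_c^\infty$ data with $|A|\le\frac14$, there is a unique local smooth solution, compactly supported in $x$. It extends beyond a finite time $T$ if, up to that time, $|A|\le\frac14$ and the derivatives of $v$ of order at most two are bounded.
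\end{lem}

The second follows from energy conservation and Klainerman's inequality \cite{Kl}, \cite[Proposition 6.5.1]{Ho}.

\begin{lem}\label{free}
If $\partial_t^2Y=c^2\Delta Y$ and the data $(Y_0,Y_1)$ at $t_0$ are supported in the unit disc, then $Y(t)$ is supported in $B_t$, and
\[
\|\partial Y(t)\|\lesssim\|Y_0\|_{H^1}+\|Y_1\|,\qquad
\|\partial Y(t)\|_{L^\infty}\lesssim t^{-1/2}\left(\|Y_0\|_{H^3}+\|Y_1\|_{H^2}\right).
\]
\end{lem}

We now split the system. Since $\Delta U=\nabla u+\nabla^\bot w$, equation \eqref{el} reads
\begin{equation}\label{el2}
\partial_t^2U=\nabla\big(u+G(u,w)\big)+c^2\nabla^\bot w,\qquad u=\nabla\cdot U,\quad w=\nabla^\bot\cdot U .
\end{equation}
Fix $N\ge4$, $M_0>0$ and $0<\varepsilon\le1$. Let $V_j,W_j$ $(j=0,1)$ be smooth vector fields supported in the unit disc such that
\begin{equation}\label{data}
\begin{aligned}
\nabla\cdot V_j&=\nabla\cdot U_j, &\qquad \|V_0\|_{H^{N+1}}+\|V_1\|_{H^N}&\le M_0,\\
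\nabla^\bot\cdot W_j&=\nabla^\bot\cdot U_j, &\qquad \|W_0\|_{H^{N+2}}+\|W_1\|_{H^{N+1}}&\le\varepsilon .
\end{aligned}
\end{equation}
The choice $V_j=W_j=U_j$ is allowed, which avoids the nonlocal Helmholtz projections. Until the end of Section \ref{S5}, constants may depend on $c,G,N,M_0$, but not on $t$ or $\varepsilon$.

Let $W$ solve $\partial_t^2W=c^2\Delta W$ with data $(W_0,W_1)$, and define $w=\nabla^\bot\cdot W$. Each $\tG^\gamma W$ is again a free wave. By \eqref{comm} and Lemma \ref{free}, $w(t)$ is supported in $B_t$ and
\begin{equation}\label{w}
\|\Gamma^\gamma w\|\lesssim\varepsilon\quad(|\gamma|\le N+1),\qquad
\|\Gamma^\gamma w\|_{L^\infty}\lesssim\varepsilon t^{-1/2}\quad(|\gamma|\le N-1).
\end{equation}
Next, let $u$ solve the scalar equation
\begin{equation}\label{u}
\Box u=\Delta G(u,w)
\end{equation}
with data $(\nabla\cdot U_0,\nabla\cdot U_1)$. For small $\varepsilon$, Lemma \ref{local} applies with $A^{jk}=G_u(u,w)\delta^{jk}$. As long as $u$ exists, let $V$ solve the linear equation
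\begin{equation}\label{V}
\Box V=\nabla G(u,w)
\end{equation}
with data $(V_0,V_1)$. Then $\nabla\cdot V-u$ is a free wave with zero data, so $\nabla\cdot V=u$. The source in \eqref{V} is supported in $B_t$, so $V$ is supported in $\{t-r\ge t_0-1\}$.

\section{Morawetz type energy}
For a smooth vector valued $Y$, compactly supported in $x$, let
\[
M(Y)=\frac12\int\Big(t|\partial Y|^2+2\,\partial_tY\cdot r\partial_rY+Y\cdot\partial_tY\Big)dx .
\]

\begin{lem}\label{pos}
If $Y$ is supported in $\{r\le t\}$, then $\int(t-r)|\partial Y|^2dx\lesssim M(Y)$.
\end{lem}
\begin{proof}
Expanding the first square below and using $\int Y\cdot r\partial_rY\,dx=-\int|Y|^2dx$, we find
\[
2tM(Y)=\int\Big(\big|(S+\tfrac12)Y\big|^2+\big(t^2|\nabla Y|^2-r^2|\partial_rY|^2\big)+\tfrac34|Y|^2\Big)dx .
\]
The middle term is at least $t(t-r)|\nabla Y|^2$. For the time derivative, use $t|\partial_tY|\le|(S+\frac12)Y|+t|\nabla Y|+\frac12|Y|$.
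\end{proof}

\begin{lem}\label{id}
Let $y=\nabla\cdot Y$, and suppose that $\Box Y=\nabla(ay+R)$ with smooth $a$ and $R$. Then
\[
\frac{d}{dt}\Big[M(Y)+t\int\big(\tfrac12ay+R\big)y\,dx\Big]=\int\Big(\tfrac12(Sa)y+SR+\tfrac32R\Big)y\,dx .
\]
\end{lem}
\begin{proof}
Integration by parts in $\R^2$ gives
\begin{align*}
\int\Box Y\cdot t\partial_tY\,dx&=\frac{d}{dt}\int\frac t2|\partial Y|^2dx-\frac12\|\partial Y\|^2,\\
\int\Box Y\cdot r\partial_rY\,dx&=\frac{d}{dt}\int\partial_tY\cdot r\partial_rY\,dx+\|\partial_tY\|^2,\\
\int\Box Y\cdot\tfrac12Y\,dx&=\frac{d}{dt}\int\frac12Y\cdot\partial_tY\,dx+\frac12\|\nabla Y\|^2-\frac12\|\partial_tY\|^2 .
\end{align*}
Adding these and using $\nabla\cdot(S+\frac12)Y=(S+\frac32)y$, we obtain
\[
\frac{d}{dt}M(Y)=\int\Box Y\cdot(S+\tfrac12)Y\,dx=-\int(ay+R)(S+\tfrac32)y\,dx .
\]
On the other hand, $\frac{d}{dt}\big(t\int f\,dx\big)=\int(S+3)f\,dx$ for every smooth $f$ with compact support in $x$. For $f=\frac12ay^2+Ry$ we have
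\[
(S+3)f=(ay+R)(S+\tfrac32)y+\Big(\tfrac12(Sa)y+SR+\tfrac32R\Big)y .
\]
The terms containing $Sy$ cancel in the sum, and the lemma follows.
\end{proof}

\section{Energy estimates}
For $n\le N$, define
\[
\M_n=\sum_{|\alpha|\le n}M(\tG^\alpha V),\qquad
\lambda_n=\Big(\frac{\M_n+\varepsilon^2}{t}\Big)^{1/2}.
\]
Recall that $\Gamma^\alpha u=\nabla\cdot\tG^\alpha V$. On $B_t$ we have $t-r\ge(1-c)t$. Moreover, $H^2$ embeds in $L^\infty$ with a uniform constant on all discs of radius at least one. Hence Lemma \ref{pos} gives the key bounds
\begin{equation}\label{key}
\|\Gamma^\beta u\|_{L^2(B_t)}\lesssim\lambda_n\quad(|\beta|\le n),\qquad
\|\Gamma^\beta u\|_{L^\infty(B_t)}\lesssim\lambda_N\quad(|\beta|\le N-2).
\end{equation}
Since $t-r\ge t_0-1>0$ on the support of $V$, the same lemma controls the ordinary energy:
\begin{equation}\label{ord}
\sum_{|\alpha|\le n}\|\partial\tG^\alpha V\|^2\lesssim\M_n .
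\end{equation}

At the initial time,
\begin{equation}\label{init}
\lambda_n(t_0)\lesssim\|V_0\|_{H^{n+1}}+\|V_1\|_{H^n}+\varepsilon .
\end{equation}
Indeed, it suffices to bound $\partial_t^kV(t_0)$ in $H^{n+1-k}$ for $k\le n+1$. This follows by induction on $k$ from $\partial_t^{k+2}V=\Delta\partial_t^kV+\nabla\partial_t^kG$. Here $\|\partial_t^kG(t_0)\|_{H^{N-k}}\lesssim\varepsilon$, because each term contains a derivative of $w$, and all factors except the highest have order at most $N/2\le N-2$ and so lie in $L^\infty$. We may therefore fix $K=K(c,G,N,M_0)$ with $\lambda_N(t_0)\le K$.

\begin{lem}\label{apriori}
Let $(n,\sigma)=(N,0)$. When $g_2=0$, we also allow $(n,\sigma)=(N-2,\frac12)$. If $\lambda_N\le2K$ on $[t_0,T)$ and $\varepsilon$ is small enough, independently of $T$, then on this interval
\begin{equation}\label{gron}
t\lambda_n^2(t)\le3\,t_0\lambda_n^2(t_0)\exp\Big(C\varepsilon\int_{t_0}^ts^{-1-\sigma}ds\Big).
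\end{equation}
\end{lem}
\begin{proof}
For $|\alpha|\le n$, put
\[
y_\alpha=\Gamma^\alpha u,\qquad a=G_u(u,w),\qquad R_\alpha=\Gamma^\alpha\big(G(u,w)\big)-ay_\alpha .
\]
By \eqref{comm} and \eqref{V}, $\Box\tG^\alpha V=\nabla(ay_\alpha+R_\alpha)$. We claim that
\begin{equation}\label{prod}
\|ay_\alpha\|+\|(Sa)y_\alpha\|+\|R_\alpha\|+\|SR_\alpha\|\lesssim\varepsilon t^{-\sigma}\lambda_n .
\end{equation}

By the Leibniz rule, each of these four functions is a linear combination of products $P$ of two or three factors $\Gamma^\beta u$, $\Gamma^\gamma w$, of total order at most $n+1$. Every $P$ has a $w$-factor, so it is supported in $B_t$. Every $u$-factor has order at most $n$, because for $|\alpha|\ge1$ the term with $\Gamma^\alpha u$ has been removed from $R_\alpha$. Finally, of any two factors, the lower one has order at most $\lfloor(N+1)/2\rfloor\le N-2$. We apply \eqref{w}, \eqref{key} and $\lambda_N\le2K$ in three cases.

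$\bullet$ \emph{Case i: $P$ has a $u$-factor, and its $w$-factors have order at most $N-1$.} Placing the highest $u$-factor in $L^2(B_t)$ and the other factors in $L^\infty(B_t)$ gives $\|P\|\lesssim\varepsilon t^{-1/2}\lambda_n$.

$\bullet$ \emph{Case ii: $P$ has a $u$-factor, and a $w$-factor of order at least $N$.} This occurs only for $n=N$, and the other factors then have order at most one. Placing that $w$-factor in $L^2$ gives $\|P\|\lesssim\varepsilon\lambda_N$.

$\bullet$ \emph{Case iii: $P$ has only $w$-factors.} Placing the highest in $L^2$ gives $\|P\|\lesssim\varepsilon^2t^{-1/2}\le\varepsilon\lambda_n$. If $g_2=0$, there are three factors, and $\|P\|\lesssim\varepsilon^3t^{-1}\le\varepsilon t^{-1/2}\lambda_n$.

This proves \eqref{prod}. Now set
\[
\mathcal E=\M_n+\varepsilon^2+t\sum_{|\alpha|\le n}\int\big(\tfrac12ay_\alpha+R_\alpha\big)y_\alpha\,dx .
\]
The integrands here and on the right of Lemma \ref{id} are supported in $B_t$, and $\|y_\alpha\|_{L^2(B_t)}\lesssim\lambda_n$. So Lemma \ref{id} and \eqref{prod} yield
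\[
|\mathcal E-t\lambda_n^2|\lesssim\varepsilon t\lambda_n^2,\qquad
\frac{d\mathcal E}{dt}\lesssim\varepsilon t^{-\sigma}\lambda_n^2 .
\]
For small $\varepsilon$ it follows that $\frac12t\lambda_n^2\le\mathcal E\le\frac32t\lambda_n^2$ and $\mathcal E'\le C\varepsilon t^{-1-\sigma}\mathcal E$. Gronwall's inequality gives \eqref{gron}.
\end{proof}

\section{Application to elastic waves}\label{S5}
We can now state the quantitative theorem. Theorem \ref{main} is the case $N=4$, $M_0=1$, $V_j=W_j=U_j$.

\begin{thm}\label{detail}
Let $N\ge4$, $M_0>0$ and $0<\delta<\frac12$. There is $\varepsilon_0>0$ such that, if \eqref{data} holds with $\varepsilon\le\varepsilon_0$, then the Cauchy problem for \eqref{el} has a unique global classical solution. It is smooth, and for all $t\ge t_0$,
\begin{equation}\label{top}
\M_N^{1/2}(t)\lesssim M_0\,t^{\delta}.
\end{equation}
If $g_2=0$, then in addition
\begin{equation}\label{low}
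\M_{N-2}^{1/2}(t)\lesssim\|V_0\|_{H^{N-1}}+\|V_1\|_{H^{N-2}}+\varepsilon .
\end{equation}
\end{thm}
\begin{proof}
{\it Existence.} Let $[t_0,T)$ be the largest interval on which \eqref{u} has a smooth solution with $\lambda_N\le2K$. Take $\varepsilon_0\le M_0$ so small that Lemma \ref{apriori} applies and $C\varepsilon_0\le2\delta$. Then \eqref{gron} with $n=N$ gives
\[
\lambda_N^2(t)\le3K^2(t/t_0)^{2\delta-1}\le3K^2,
\]
which improves the assumed bound. By \eqref{w} and \eqref{key}, $|G_u(u,w)|\le C\varepsilon\le\frac14$, after decreasing $\varepsilon_0$ if necessary. By \eqref{ord} and $N\ge4$, the derivatives of $u$ of order at most two are bounded on bounded time intervals. Lemma \ref{local} and continuity therefore force $T=\infty$. The bounds \eqref{top} and \eqref{low} follow from \eqref{init} and the two cases of \eqref{gron}.

Define $U$ by integrating $\partial_t^2U=\nabla(u+G(u,w))+c^2\nabla^\bot w$ twice in time, with data $(U_0,U_1)$. By \eqref{u} and the equation for $w$, the functions $\nabla\cdot U-u$ and $\nabla^\bot\cdot U-w$ have zero second time derivative. They have zero data, so they vanish. Thus $U$ is a global smooth solution of \eqref{el2}.

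{\it Uniqueness.} Let $U+D$ be another $C^2$ solution with the same data. Its curl solves the same linear Cauchy problem as $w$, in the sense of distributions, so $\nabla^\bot\cdot D=0$. Hence
\[
\Box D=\nabla(b\,\nabla\cdot D),\qquad b=\int_0^1G_u(u+\theta\nabla\cdot D,w)\,d\theta .
\]
The function $b$ is $C^1$ and supported in $B_t$. So $D$ has compact support in $x$, and, since $\Delta D=\nabla(\nabla\cdot D)$,
\[
\frac{d}{dt}\int\Big(|\partial_tD|^2+(1+b)(\nabla\cdot D)^2\Big)dx=\int\partial_tb\,(\nabla\cdot D)^2dx .
\]
If $D$ vanishes up to some time, then $|b|\le\frac14$ at that time, and $|b|\le\frac12$ slightly longer. Gronwall's inequality shows that $D$ vanishes on the longer interval. Hence $D=0$.
\end{proof}

\begin{remark}
Theorem \ref{detail} contains \cite[Theorem 6.2]{LYZ}. There $\kappa\ge14$, and the curl-free and divergence-free parts $U_j^{cf},U_j^{df}$ of the data are assumed to be supported in the unit disc. Take $N=\kappa-1$, $V_j=U_j^{cf}$ and $W_j=U_j^{df}$, so that $V=U^{cf}$. Up to constant factors, the hypotheses of that theorem give \eqref{data} and $\|V_0\|_{H^{N-1}}+\|V_1\|_{H^{N-2}}\lesssim\varepsilon$. The scaling field of \cite{LYZ} is $S-t_0\partial_t$, and its Morawetz energy differs from $M$ by a constant multiple of the ordinary energy. In the notation of \cite{LYZ}, \eqref{ord} therefore gives
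\[
M_\kappa(U^{cf})\lesssim\M_N,\qquad E_{\kappa-2}(U^{cf})\lesssim\M_{N-2}.
\]
So \eqref{top} and \eqref{low} yield the two bounds asserted there, and the first now holds for all time even when $g_2\ne0$.
\end{remark}

\section{Null conditions and the scalar equation}\label{S6}
In this section we prove Theorem \ref{scalar}. We follow Alinhac's scheme \cite{Al}, with a ghost weight of power type as in \cite{Do,LNS}. Constants now depend only on $g,h,\phi_0,\phi_1$.

After rescaling, the data are given at $t=2$ and supported in the unit disc. By finite propagation speed, $q:=t-r\ge1$ on the support of $\phi$. Let $Z$ range over the fields $\Gamma$ and the boosts $t\partial_i+x_i\partial_t$, and put
\[
\omega=\frac xr,\qquad\bp_i=\partial_i+\omega_i\partial_t,\qquad
E_n=\sum_{|\alpha|\le n}\|\partial Z^\alpha\phi\|^2 .
\]
Let $Q$ denote any of the null forms $Q_{\mu\nu}(f,v)=\partial_\mu f\partial_\nu v-\partial_\nu f\partial_\mu v$, $0\le\mu,\nu\le2$. We use the following standard facts \cite[Sections 6.2, 6.5 and 6.6]{Ho}. The commutator $[\Box,Z]$ is $0$ or $2\Box$. The commutator $[Z,\partial]$ is a constant combination of the $\partial$'s, and $ZQ(f,v)-Q(Zf,v)-Q(f,Zv)$ is a constant combination of the $Q_{\mu\nu}(f,v)$. For $q\ge1$,
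\begin{equation}\label{pt}
q|\partial f|+t|\bp f|\lesssim|Zf|,\qquad
|Q(f,v)|\lesssim|\bp f||\partial v|+|\partial f||\bp v| .
\end{equation}
Klainerman's inequality gives $|\partial Z^\beta\phi|\lesssim(tq)^{-1/2}E_n^{1/2}$ for $|\beta|\le n-2$. Integrating in $r$ from the edge of the support, we get
\begin{equation}\label{dec}
|Z^\beta\phi|\lesssim(q/t)^{1/2}E_n^{1/2},\qquad|\beta|\le n-2 .
\end{equation}

Write \eqref{sc} as $\Box\phi=H^{jk}(\nabla\phi)\partial_j\partial_k\phi$, and consider the polynomial $H^{jk}(p)\xi_j\xi_k$. Modulo $p_1\xi_2-p_2\xi_1$, an index of $p$ can be exchanged with an index of $\xi$. So $g$ and $h$ can be replaced by their full symmetrizations, which vanish by the null conditions. Thus, with affine functions $b^k$,
\begin{equation}\label{fac}
H^{jk}(p)\xi_j\xi_k=(p_1\xi_2-p_2\xi_1)\,b^k(p)\xi_k,\qquad
\Box\phi=b^k(\nabla\phi)\,Q_{12}(\phi,\partial_k\phi).
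\end{equation}
Consequently $\Box Z^\alpha\phi$ is a linear combination of terms
\begin{equation}\label{terms}
Q(Z^\beta\phi,\partial Z^\gamma\phi),\qquad
\partial Z^\rho\phi\;Q(Z^\beta\phi,\partial Z^\gamma\phi),\qquad|\beta|+|\gamma|+|\rho|\le|\alpha| .
\end{equation}
In $F_\alpha:=\Box Z^\alpha\phi-H^{jk}\partial_j\partial_kZ^\alpha\phi$, only terms with $|\gamma|<|\alpha|$ occur.

Assume that $E_{12}\le\epsilon$ on $[2,T)$, and let $\eta=\epsilon^{1/2}$. By \eqref{pt} and \eqref{dec},
\begin{equation}\label{lowdec}
|\partial Z^\beta\phi|\lesssim\eta(tq)^{-1/2},\qquad|\bp Z^\beta\phi|\lesssim\eta t^{-1},\qquad|\beta|\le9 .
\end{equation}

{\bf Higher-order estimate:} Let $m=(tq)^{-1/8}$, let $\psi=Z^\alpha\phi$ with $|\alpha|\le16$, and put
\[
\mathcal D_\alpha=t^{-1}|\partial\psi|^2+q^{-1}|\bp\psi|^2,\qquad\mathcal D=\sum_{|\alpha|\le16}\mathcal D_\alpha .
\]
Since $\partial_tm=-\frac m8(t^{-1}+q^{-1})$ and $\nabla m=\frac m8q^{-1}\omega$, the multiplier $2m\partial_t\psi$ gives
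\begin{equation}\label{ghost}
\frac{d}{dt}\int m\big(|\partial\psi|^2+H^{jk}\partial_j\psi\partial_k\psi\big)dx
=\int\Big(-\frac m8\mathcal D_\alpha+J+2m\,\partial_t\psi\,F_\alpha\Big)dx,
\end{equation}
where $J=\partial_t(mH^{jk})\partial_j\psi\partial_k\psi-2\partial_j(mH^{jk})\partial_k\psi\partial_t\psi$. Substituting $\partial_j=\bp_j-\omega_j\partial_t$, we find
\[
|J|\lesssim\Big(|\partial_t(mH^{jk}\omega_j\omega_k)|+|\bp(mH)|\Big)|\partial\psi|^2+|\partial_t(mH)|\,|\bp\psi||\partial\psi| .
\]
By \eqref{fac}, $H^{jk}\omega_j\omega_k=(\omega_2\bp_1\phi-\omega_1\bp_2\phi)b^k\omega_k$. Also $|\bp m|\le m/t$ and $|\partial_tm|\le m$. So by \eqref{lowdec}, the coefficient of $|\partial\psi|^2$ is $O(m\eta t^{-1})$, and that of $|\bp\psi||\partial\psi|$ is $O(m\eta(tq)^{-1/2})$. Hence $|J|\lesssim\eta m\mathcal D$.

In each term \eqref{terms} of $F_\alpha$, at most one of $|\beta|,|\gamma|,|\rho|$ exceeds $8$, and $|\gamma|\le15$. Applying \eqref{lowdec} to the lower-order factors, we obtain from \eqref{pt} that
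\[
|F_\alpha|\lesssim\eta\sum_{|\beta|\le16}\Big(t^{-1}|\partial Z^\beta\phi|+(tq)^{-1/2}|\bp Z^\beta\phi|\Big)\lesssim\eta t^{-1/2}\mathcal D^{1/2}.
\]
Thus $|\partial_t\psi\,F_\alpha|\lesssim\eta\mathcal D$. For small $\epsilon$, the sum of \eqref{ghost} over $|\alpha|\le16$ is therefore non-positive. Since $|H|\lesssim\eta$ and $m\ge t^{-1/4}$, we conclude that $E_{16}\lesssim\epsilon^2t^{1/4}$.

{\bf Lower-order estimate:} Let $|\alpha|\le12$. By \eqref{pt} and \eqref{dec}, the factors in \eqref{terms} satisfy $|\partial Z^\rho\phi|\lesssim t^{-1/2}E_{16}^{1/2}\lesssim1$ and
\[
|Q(Z^\beta\phi,\partial Z^\gamma\phi)|\lesssim t^{-1}q^{-2}\sum_{|\nu|\le14}|Z^\nu\phi|^2\lesssim t^{-2}q^{-1}E_{16}.
\]
Since $\|q^{-1}\|_{L^2(q\ge1)}\lesssim t^{1/2}$, it follows that $\|\Box Z^\alpha\phi\|\lesssim\epsilon^2t^{-5/4}$, which is integrable in time. The ordinary energy inequality gives $E_{12}\le C\epsilon^2\le\epsilon/2$ for small $\epsilon$. This improves the assumption, and Lemma \ref{local} completes the proof of Theorem \ref{scalar}.\hfill$\Box$

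\end{document}
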